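\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\esper}{\mathbb{E}}
\newcommand{\proba}{\mathbb{P}}
\newcommand{\dconv}{d_{\mathrm{convex}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
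\newcommand{\bh}{\mathbf{h}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\mean}{\mathbf{m}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bzeta}{\boldsymbol{\zeta}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\scal}[2]{\langle #1\,|\,#2\rangle}

\title[Precise large deviations of mod-Gaussian vectors]{A short proof of the precise large deviations of mod-Gaussian random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\'eliot and Nikeghbali found an asymptotic equivalent of the probability that a mod-Gaussian convergent sequence of random vectors falls in a remote ellipsoidal sector. Their proof combines a corrected Berry--Esseen estimate over convex sets with an approximation of the sector by a growing number of polyhedral cones. We prove the same theorem, under weaker hypotheses, without either tool. We average over the translates of a unit cube, use one exponential tilt for each ray, and conclude by L\'evy's continuity theorem and dominated convergence. In an independent section, we also give a short proof of their two general estimates on the speed of convergence in convex distance.
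\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider random vectors $\bX_n$ in $\R^d$ such that $\bX_n/\sqrt{t_n}$ converges in law to a standard Gaussian vector, with $t_n\to+\infty$. This convergence says little about the scale $t_n$, where probabilities are exponentially small. At that scale, a natural family of test sets is formed by the \emph{spherical sectors}
\begin{equation}\label{eq:sector}
B(S,b)=\{s\bu \,|\, s\geq b,\ \bu\in S\},
\end{equation}
where $b>0$ and $S$ is a part of the unit sphere $\sph$. In \cite[Theorem 3.6]{MN22}, M\'eliot and Nikeghbali proved that if $(\bX_n)_{n\in\N}$ is mod-Gaussian convergent with limit $\psi$, and if $S$ is Jordan measurable and not negligible, then
\begin{equation}\label{eq:goal}
\proba[\bX_n\in t_nB(S,b)]=\left(\frac{t_n}{2\pi}\right)^{\!\frac d2}\frac{\E^{-\frac{t_nb^2}{2}}}{t_nb}\left(\int_{bS}\psi(\bs)\,\mu_{\mathrm{surface}}(d\bs)\right)(1+o(1)).
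\end{equation}
The whole base of the sector contributes to this formula, so no single exponential change of measure is adapted to the event. The purpose of this note is to show that Fubini's theorem is enough to deal with this difficulty.

\subsection{Notational conventions}\label{subsec:notation}
The dimension $d\geq 1$ is fixed. Vectors are in bold type, $\|\cdot\|$ is the Euclidean norm, and the scalar product $\scal{\cdot}{\cdot}$ is extended bilinearly to $\C^d$. We write $\mu_{\mathrm{surface}}$ for the surface measure of a sphere, and $\sigma$ for that of $\sph$ (the counting measure if $d=1$). The boundary $\partial S$ of a set $S\subset\sph$ is taken relative to $\sph$. The Fourier transform of a finite measure is $\widehat\lambda(\bxi)=\int\E^{\I\scal{\bxi}{\by}}\lambda(d\by)$, and similarly for functions.

Let $Q=[-\frac12,\frac12]^d$. We fix an even probability density $\rho$ in the Schwartz class, such that
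\[
\min_Q\rho>0\qquad\text{and}\qquad\widehat\rho\text{ has compact support}.
\]
To construct it, take a smooth, even, non-negative and non-zero function $\chi$ supported in $\frac1dQ$. Then $\widehat\chi(\by)=\int\chi(\bxi)\cos\scal{\bxi}{\by}\,d\bxi$ is real, and it is positive on $Q$. We normalise $(\widehat\chi)^2$ to get $\rho$; its Fourier transform is a multiple of $\chi*\chi$.

We shall use L\'evy's continuity theorem in the following form. Let $\kappa_n$ and $\kappa$ be finite positive measures on $\R^d$, with $\widehat\kappa_n\to\widehat\kappa$ pointwise. Then $\int g\,d\kappa_n\to\int g\,d\kappa$ for every bounded Borel function $g$ that is continuous $\kappa$-almost everywhere. This includes the case $\kappa=0$, in which the total masses $\widehat\kappa_n(\zero)$ tend to $0$.

\subsection{Mod-Gaussian convergence}
Throughout, $K$ is a positive-definite symmetric matrix of size $d\times d$, and $(t_n)_{n\in\N}$ is a positive sequence that tends to $+\infty$. The following notion originates in \cite{JKN11,KN12}.

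\begin{definition}[Mod-Gaussian convergence]\label{def:modgauss}
Let $\Omega\subset\R^d$ be an open set on which the Laplace transforms of the $\bX_n$ are finite. The sequence $(\bX_n)_{n\in\N}$ is mod-Gaussian convergent on $\Omega+\I\R^d$, with parameters $t_nK$ and limit $\psi$, if the functions
\[
\psi_n(\bz)=\esper\big[\E^{\scal{\bz}{\bX_n}}\big]\,\E^{-\frac{t_n}{2}\scal{\bz}{K\bz}}
\]
converge to $\psi$ uniformly on the compact subsets of $\Omega+\I\R^d$.
\end{definition}

The limit $\psi$ is then continuous, and it is non-negative on $\Omega$. The convergence ``in the Laplace sense'' of \cite{MN22} is the case where $\Omega$ is a product of open intervals and contains $\zero$.

\subsection{Earlier work}
In dimension one, Formula \eqref{eq:goal} is due to F\'eray, M\'eliot and Nikeghbali \cite{FMN16}. In higher dimension, the only proof that we know of is that of \cite{MN22}. It first establishes a corrected normal approximation over all convex sets, with error $o(t_n^{-1/2})$, by means of two results of Bhattacharya and Ranga Rao \cite{BR10}. A version of this estimate that is uniform over the tilted laws then gives the probabilities of thin cones. Finally, the sector is enclosed between two unions of such cones, whose mesh is tuned to the rate in the $o(t_n^{-1/2})$.

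We rely on a local limit theorem instead, and the ingredients are classical. Exponential tilting goes back to Esscher and to Cram\'er \cite{Cra38}. Chaganty and Sethuraman \cite{CS93,CS96} derived precise large deviations of arbitrary sequences from local limit theorems for the tilted laws. For sums of i.i.d.~vectors, whose large deviations were studied by von Bahr \cite{vB67} among others, Borovkov and Mogul'skii \cite{BM98} deduced integral theorems from the probabilities of small cubes. Local limit theorems for mod-Gaussian vectors were proved by Kowalski and Nikeghbali \cite{KN12}, and by Delbaen, Kowalski and Nikeghbali \cite{DKN15}. The second item of our Lemma \ref{lem:local} is essentially a case of the result of \cite{DKN15}, and we prove it by the device used in \cite[Chapter 10]{Bre68}. The first item is a concentration inequality in the manner of Esseen \cite{Ess68}.

Our contribution is the way in which \eqref{eq:goal} is deduced from this lemma. We keep the same tilt along each ray, and the concentration inequality then provides one dominating function for the whole unbounded sector. As a result, the proof needs no rate of convergence, no partition of the sphere and no separate tail estimate. The local limit theorem is applied to one fixed tilt at a time.

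\subsection{Main results and outline of the article}
Section \ref{sec:large} contains the complete proof of \eqref{eq:goal} and of its version for a general matrix $K$ (Theorem \ref{thm:large}). The domain of convergence only has to contain the tilts that correspond to the closure of $S$, rather than a whole sphere; Example \ref{ex:unitary} makes use of this.

The Berry--Esseen estimates \cite[Theorems 2.17 and 2.20]{MN22} are thus no longer needed for the large deviations. Since they have an interest of their own, we give in Section \ref{sec:speed} a short proof of them too (Theorem \ref{thm:speed}). The two sections are independent of each other.

\section{Large deviation results}\label{sec:large}

Until Theorem \ref{thm:large}, the sequence $(\bX_n)_{n\in\N}$ satisfies Definition \ref{def:modgauss} with $K=I_d$.

\subsection{Tilted measures of unit cubes}
For $\bh\in\Omega$, we define a finite positive measure by
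\begin{equation}\label{eq:tilt}
\lambda_{n,\bh}(d\by)=(2\pi t_n)^{\frac d2}\,\E^{\frac{t_n\|\bh\|^2}{2}}\,\E^{\scal{\bh}{\by}}\;\proba[\bX_n-t_n\bh\in d\by].
\end{equation}
By the definition of $\psi_n$, its Fourier transform is
\[
\widehat\lambda_{n,\bh}(\bxi)=(2\pi t_n)^{\frac d2}\,\E^{-\frac{t_n\|\bxi\|^2}{2}}\,\psi_n(\bh+\I\bxi).
\]

\begin{lemma}\label{lem:local}
Let $H$ be a compact subset of $\Omega$.
\begin{enumerate}
\item There are constants $M$ and $n_0$ such that $\lambda_{n,\bh}(\bx+Q)\leq M$ for all $n\geq n_0$, $\bh\in H$ and $\bx\in\R^d$.
\item Fix $\bh\in H$ and $\bx\in\R^d$. If $f$ is a bounded Borel function on $\bx+Q$ that is continuous Lebesgue-almost everywhere, then
\[
\lim_{n\to\infty}\int_{\bx+Q}f(\by)\,\lambda_{n,\bh}(d\by)=\psi(\bh)\int_{\bx+Q}f(\by)\,d\by.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the positive measure $\kappa_n(d\by)=\rho(\by)\,\lambda_{n,\bh}(\bx+d\by)$. By Fourier inversion, $\rho(\by)\,\E^{\I\scal{\bzeta}{\by}}=(2\pi)^{-d}\int\widehat\rho(\bzeta-\bxi)\,\E^{\I\scal{\bxi}{\by}}\,d\bxi$, so
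\begin{equation}\label{eq:parseval}
\widehat\kappa_n(\bzeta)=\int_{\R^d}\widehat\rho(\bzeta-\bxi)\,\E^{-\I\scal{\bxi}{\bx}}\,\psi_n(\bh+\I\bxi)\;\gamma_n(d\bxi),
\end{equation}
where $\gamma_n$ is the centered Gaussian law with covariance $I_d/t_n$. With $\bzeta=\zero$, we get
\[
\Big(\min_Q\rho\Big)\,\lambda_{n,\bh}(\bx+Q)\leq\widehat\kappa_n(\zero)\leq\sup_{H+\I\operatorname{supp}\widehat\rho}|\psi_n|.
\]
Since $\psi_n$ converges uniformly on this compact set, the first item follows.

Now fix $\bzeta$. The integrand in \eqref{eq:parseval} converges uniformly to a continuous function with compact support, and $\gamma_n$ converges weakly to the Dirac mass at $\zero$. Hence $\widehat\kappa_n(\bzeta)\to\psi(\bh)\,\widehat\rho(\bzeta)$. The second item is L\'evy's theorem, applied to $\kappa(d\by)=\psi(\bh)\rho(\by)\,d\by$ and to the function $g$ equal to $f(\bx+\by)/\rho(\by)$ on $Q$ and to $0$ elsewhere.
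\end{proof}

\subsection{Integration along the rays}

\begin{proposition}[Spherical sectors]\label{prop:isotropic}
Let $b>0$, and let $S\subset\sph$ be a Borel set such that $\sigma(\partial S)=0$ and $b\overline S\subset\Omega$. If $B=B(S,b)$ is the sector \eqref{eq:sector}, then
\[
\lim_{n\to\infty}\frac{(2\pi t_n)^{\frac d2}\,\E^{\frac{t_nb^2}{2}}}{(t_nb)^{d-1}}\;\proba[\bX_n\in t_nB]=\frac1b\int_S\psi(b\bu)\,\sigma(d\bu).
\]
\end{proposition}

\begin{proof}
Since $Q$ has volume $1$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\proba[\bX_n\in t_nB]=\int_{\R^d}\proba[\bX_n\in t_nB\cap(\bx+Q)]\,d\bx.
\end{equation}
Let $V$ be a compact neighbourhood of $\overline S$ in $\sph$ with $bV\subset\Omega$. If $\bx+Q$ contains a point $\bp$ of $t_nB$, then $\|\bx\|\geq t_nb-\sqrt d$, and the directions of $\bx$ and $\bp$ differ by at most $2\|\bx-\bp\|/\|\bp\|\leq\sqrt d/(t_nb)$. So, for $n$ large, we can restrict \eqref{eq:fubini} to the points $\bx=(t_nb+r)\bu$ with $\bu\in V$ and $r\geq-\sqrt d$. At such a point, we express the integrand by means of \eqref{eq:tilt} with $\bh=b\bu$. As $d\bx=(t_nb+r)^{d-1}\,dr\,\sigma(d\bu)$, the quantity whose limit we seek is equal to
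\begin{equation}\label{eq:polar}
\int_V\int_{-\sqrt d}^{\infty}\left(1+\frac{r}{t_nb}\right)^{\!d-1}J_n(\bu,r)\,dr\,\sigma(d\bu),
\end{equation}
where
\[
J_n(\bu,r)=\int_{r\bu+Q}1_B\!\left(b\bu+\frac{\by}{t_n}\right)\E^{-b\scal{\bu}{\by}}\,\lambda_{n,b\bu}(d\by).
\]
We apply the dominated convergence theorem to \eqref{eq:polar}.
\medskip

\noindent\emph{Domination.} On the cube $r\bu+Q$, we have $\scal{\bu}{\by}\geq r-\sqrt d$. By the first item of Lemma \ref{lem:local} with $H=bV$, for $n$ large, the integrand of \eqref{eq:polar} is bounded by the integrable function $M\,(1+|r|)^{d-1}\,\E^{-b(r-\sqrt d)}$.
\medskip

\noindent\emph{Pointwise limit.} Fix $r$, a direction $\bu\in V\setminus\partial S$, and $\eps>0$. The vector $b\bu+\by/t_n$ tends to $b\bu$ uniformly for $\by\in r\bu+Q$; so for $n$ large, its direction lies in $S$ if and only if $\bu$ does. Its norm is at least $b$ if and only if $\scal{\bu}{\by}\geq-\|\by\|^2/(2bt_n)$. Therefore, for $n$ large and all $\by\in r\bu+Q$,
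\[
1_S(\bu)\,1_{\scal{\bu}{\by}\geq0}\;\leq\;1_B\!\left(b\bu+\frac{\by}{t_n}\right)\;\leq\;1_S(\bu)\,1_{\scal{\bu}{\by}\geq-\eps}.
\]
We insert these two bounds in $J_n$, use the second item of Lemma \ref{lem:local}, and let $\eps$ go to $0$. Writing $\by=r\bu+\bq$, we obtain
\[
\lim_{n\to\infty}J_n(\bu,r)=1_S(\bu)\,\psi(b\bu)\int_Q1_{r+\scal{\bu}{\bq}\geq0}\;\E^{-b(r+\scal{\bu}{\bq})}\,d\bq.
\]
This holds almost everywhere, since $\sigma(\partial S)=0$. For each $\bq\in Q$, the integral of the last integrand over $r\geq-\sqrt d$ is $\int_0^\infty\E^{-bs}\,ds=\frac1b$. Thus \eqref{eq:polar} converges to $\frac1b\int_S\psi(b\bu)\,\sigma(d\bu)$.
\end{proof}

\begin{theorem}[Large deviations]\label{thm:large}
Suppose that $(\bX_n)_{n\in\N}$ is mod-Gaussian convergent on $\Omega+\I\R^d$, with parameters $t_nK$ and limit $\psi$. Let $b>0$, and let $S\subset\sph$ be a Borel set such that $\sigma(\partial S)=0$ and $bK^{-1/2}\,\overline S\subset\Omega$. Then the ellipsoidal sector $B=K^{1/2}B(S,b)$ satisfies
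\[
\proba[\bX_n\in t_nB]=\left(\frac{t_n}{2\pi}\right)^{\!\frac d2}\frac{\E^{-\frac{t_nb^2}{2}}}{t_nb}\left(\int_{bS}\psi(K^{-1/2}\bs)\,\mu_{\mathrm{surface}}(d\bs)+o(1)\right).
\]
If $\sigma(S)>0$ and $\psi$ does not vanish on $\Omega$, then the integral is positive, and the error term can be written as a factor $1+o(1)$.
\end{theorem}

\begin{proof}
The vectors $K^{-1/2}\bX_n$ are mod-Gaussian convergent on $K^{1/2}\Omega+\I\R^d$, with parameters $t_nI_d$ and limit $\psi(K^{-1/2}\bz)$. We apply Proposition \ref{prop:isotropic} to them, and we set $\bs=b\bu$, so that $\mu_{\mathrm{surface}}(d\bs)=b^{d-1}\sigma(d\bu)$. The last assertion holds because $\psi\geq0$ on $\Omega$.
\end{proof}

\begin{remark}
This contains \cite[Theorem 3.6]{MN22}. There, the non-vanishing of $\psi$ on $\Omega$ is a standing assumption of Section 3, and the tilts in all directions are required to lie in $\Omega$ (see Proposition 3.5 of that paper). The set $S$ is supposed to be \emph{measurable by hypercubic facets}: for each $\eps>0$, one has $T_1\subset S\subset T_2$ with $\sigma(T_2\setminus T_1)\leq\eps$, where $T_1$ and $T_2$ are finite unions of radial projections of rectangles drawn on the faces of $[-1,1]^d$. This implies $\sigma(\partial S)=0$. Indeed, $\partial S\subset(T_2\setminus T_1)\cup\partial T_1\cup\partial T_2$, and the last two sets lie in finitely many hyperplanes through the origin.
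\end{remark}

\begin{example}[Random unitary matrices]\label{ex:unitary}
Let $\bX_n=\log\det(I_n-U_n)\in\C=\R^2$, with $U_n$ Haar distributed on $\mathrm U(n)$. By the Keating--Snaith formula, Definition \ref{def:modgauss} holds with $\Omega=(-1,+\infty)\times\R$, $K=I_2$, $t_n=\frac12\log n$ and
\[
\psi(z,w)=\frac{G(1+\frac{z+\I w}{2})\,G(1+\frac{z-\I w}{2})}{G(1+z)},
\]
where $G$ is the Barnes function; see \cite[Section 3]{KN12} and \cite[Section 1.2]{MN22}. Let $S$ be the arc $\{\E^{\I\alpha}\,|\,\alpha_1\leq\alpha\leq\alpha_2\}$, with $0<\alpha_2-\alpha_1\leq2\pi$. If $b\cos\alpha>-1$ on $[\alpha_1,\alpha_2]$, then
\[
\proba\!\left[\bX_n\in\frac{\log n}{2}\,B(S,b)\right]=n^{-\frac{b^2}{4}}\left(\int_{\alpha_1}^{\alpha_2}\frac{|G(1+\frac b2\E^{\I\alpha})|^2}{G(1+b\cos\alpha)}\,\frac{d\alpha}{2\pi}\right)(1+o(1)).
\]
This formula is obtained in \cite[Section 4.1]{MN22} for $b<1$. For an arc of the right half-plane, Theorem \ref{thm:large} gives it for every $b>0$.
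\end{example}

\section{Estimates on the speed of convergence}\label{sec:speed}

In this section, we do not assume any exponential moment. As in Hypothesis (BE2) of \cite{MN22}, we suppose that the functions
\[
\theta_n(\bxi)=\esper\big[\E^{\I\scal{\bxi}{\bX_n}}\big]\,\E^{\frac{t_n}{2}\scal{\bxi}{K\bxi}}
\]
are of class $C^{d+1}$, and that they converge locally uniformly on $\R^d$ to a function $\theta$, together with their derivatives up to order $d+1$. The vector $\mean=-\I\nabla\theta(\zero)$ is real, because $\theta(-\bxi)=\overline{\theta(\bxi)}$. Let $\mu_n$ be the law of $\bX_n/\sqrt{t_n}$, let $\nu$ be the centered Gaussian law with covariance $K$, and set
\[
\nu_n(d\bx)=\left(1+\frac{\scal{K^{-1}\mean}{\bx}}{\sqrt{t_n}}\right)\nu(d\bx),\qquad\text{so that}\qquad\widehat\nu_n(\bzeta)=\left(1+\frac{\I\scal{\mean}{\bzeta}}{\sqrt{t_n}}\right)\widehat\nu(\bzeta).
\]
For two finite signed measures, $\dconv(\mu,\tau)$ is the supremum of $|\mu(C)-\tau(C)|$ over the convex Borel sets $C$. It suffices to consider compact convex sets, by inner regularity and because the convex hull of a compact subset of $C$ is again a compact subset of $C$.

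We keep the smoothing strategy of \cite[Section 11]{BR10} and \cite{MN22}, with two standard shortcuts. Convex sets are enlarged by cubes instead of balls, which makes the boundary estimate one-dimensional. The $\mathrm L^1$ norm is bounded through Plancherel's formula, as in the Carlson--Beurling inequality.

\subsection{Smoothing with cubes}

\begin{lemma}\label{lem:smoothing}
Let $\mu$ be a probability measure, and $\tau$ a signed measure with a density bounded in absolute value by $L\,\E^{-\|\bx\|^2/4}$. If $a>0$ and $\eta$ is a probability measure with $\eta(aQ)\geq\frac34$, then
\[
\dconv(\mu,\tau)\leq2\,\dconv(\mu*\eta,\tau*\eta)+c_d\,La,\qquad\text{where }c_d=4d\,(4\pi)^{\frac{d-1}{2}}.
\]
\end{lemma}

\begin{proof}
Let $C$ be a compact convex set, and write $C\ominus P=\{\bx\,|\,\bx+P\subset C\}$. If $P$ is a centered segment of length $2a$ on a coordinate axis, then $C+P$ and $C\ominus P$ are compact and convex. On every line parallel to $P$, each of them differs from $C$ by a set of length at most $2a$. The cube $2aQ$ is the sum of $d$ such segments, which we add or remove one at a time. By Fubini's theorem, the sets $(C+2aQ)\setminus C$ and $C\setminus(C\ominus2aQ)$ thus have $|\tau|$-measure at most $\omega=2adL\,(4\pi)^{(d-1)/2}$.

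Set $\Delta=\mu-\tau$ and $\delta=\dconv(\mu,\tau)$, and put $C^+=C+aQ$ and $C^-=C\ominus aQ$. For $\bw\in aQ$,
\[
C\ominus2aQ\;\subset\;C^--\bw\;\subset\;C\;\subset\;C^+-\bw\;\subset\;C+2aQ.
\]
Since $\mu$ is positive, this yields
\[
\Delta(C^--\bw)-\omega\leq\Delta(C)\leq\Delta(C^+-\bw)+\omega.
\]
For $\bw\notin aQ$, the same inequalities hold with $2\delta$ in place of $\omega$. Integrating against $\eta(d\bw)$ and taking the supremum over $C$, we find $\delta\leq\dconv(\mu*\eta,\tau*\eta)+\omega+\frac\delta2$.
\end{proof}

\subsection{Berry--Esseen type estimates}

\begin{theorem}[Speed of convergence]\label{thm:speed}
Under the hypotheses of this section,
\[
\dconv(\mu_n,\nu_n)=o\!\left(\frac1{\sqrt{t_n}}\right)\qquad\text{and}\qquad\lim_{n\to\infty}\sqrt{t_n}\;\dconv(\mu_n,\nu)=\frac{\|K^{-1/2}\mean\|}{\sqrt{2\pi}}.
\]
\end{theorem}

\begin{proof}
The map $K^{-1/2}$ preserves convexity and changes $\mean$ into $K^{-1/2}\mean$, so we can assume $K=I_d$. Fix $\eps>0$, and let $\eta_n$ be the image of $\rho(\by)\,d\by$ by $\by\mapsto\eps\by/\sqrt{t_n}$. The density $f_n$ of $\sqrt{t_n}\,(\mu_n-\nu_n)*\eta_n$ has Fourier transform $\E^{-\|\bzeta\|^2/2}F_n(\bzeta)$, where
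\[
F_n(\bzeta)=\sqrt{t_n}\;g_n\!\left(\frac{\bzeta}{\sqrt{t_n}}\right),\qquad g_n(\bxi)=\big(\theta_n(\bxi)-1-\I\scal{\mean}{\bxi}\big)\,\widehat\rho(\eps\bxi).
\]
The $g_n$ are supported in a fixed compact set, so their derivatives up to order $d+1$ are bounded uniformly in $n$. Hence the derivatives of $F_n$ of orders $2$ to $d+1$ are $O(t_n^{-1/2})$, uniformly on $\R^d$. Moreover, $F_n(\zero)=0$ and $\nabla F_n(\zero)=\nabla\theta_n(\zero)-\nabla\theta(\zero)\to\zero$. By Taylor's formula, $F_n$ and its derivatives up to order $d$ are bounded by $o(1)\,(1+\|\bzeta\|^2)$. Therefore $\partial^{\balpha}\widehat f_n\to0$ in $\mathrm L^2$ for $|\balpha|\leq d$. The Cauchy--Schwarz inequality and Plancherel's formula give
\[
\|f_n\|_{\mathrm L^1}^2\leq\int_{\R^d}\frac{d\bx}{(1+\|\bx\|^2)^d}\int_{\R^d}(1+\|\bx\|^2)^d\,f_n(\bx)^2\,d\bx=O\Bigg(\sum_{|\balpha|\leq d}\|\partial^{\balpha}\widehat f_n\|_{\mathrm L^2}^2\Bigg)\to0.
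\]
Choose $R$ such that $\int_{RQ}\rho\geq\frac34$, and $L$ such that the densities of all the $\nu_n$ are bounded in absolute value by $L\,\E^{-\|\bx\|^2/4}$; neither depends on $\eps$. Lemma \ref{lem:smoothing} with $a=R\eps/\sqrt{t_n}$ shows that
\[
\sqrt{t_n}\;\dconv(\mu_n,\nu_n)\leq2\,\|f_n\|_{\mathrm L^1}+c_d\,LR\,\eps.
\]
Letting $n\to\infty$ and then $\eps\to0$ proves the first assertion.

The measure $\sqrt{t_n}\,(\nu_n-\nu)=\scal{\mean}{\bx}\,\nu(d\bx)$ has total mass $0$. Its largest value is $\|\mean\|/\sqrt{2\pi}$, and it is attained on the convex set $\{\scal{\mean}{\bx}\geq0\}$. So $\sqrt{t_n}\,\dconv(\nu_n,\nu)=\|\mean\|/\sqrt{2\pi}$, and the second assertion follows from the triangle inequality.
\end{proof}

\begin{remark}
The first assertion is \cite[Theorem 2.20]{MN22}. The second gives the bound $O(t_n^{-1/2})$ of \cite[Theorem 2.17]{MN22}, including the explicit constant established there for large $n$. Indeed, that constant is larger than $\sqrt d\,\|K^{-1/2}\|_{\mathrm{op}}\,\sup_n\|\nabla\theta_n(\zero)\|_\infty$, which is at least $\|K^{-1/2}\mean\|$.
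\end{remark}

\end{document}
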